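\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\neck}[1]{\langle #1\rangle}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbb{Z}}

\title{The length of shortest superpermutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an integer $n\geq 1$, a superpermutation is a word over $[n]:=\{1,2,\ldots,n\}$ that contains every permutation of~$[n]$ as a contiguous subword.
The published lower and upper bounds for the minimum length~$L(n)$ of such a word both begin with $n!+(n-1)!+(n-2)!$, and they differ by about $(n-3)!$.
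We determine the next term, by proving that $L(n)=n!+(n-1)!+(n-2)!+(2+o(1))(n-4)!$.
\end{abstract}

\maketitle

\section{Introduction}

For an integer $n\geq 1$, a \emph{superpermutation} is a word over the alphabet $[n]:=\{1,2,\ldots,n\}$ in which each of the $n!$ permutations of~$[n]$ occurs as a contiguous subword.
For example, $123121321$ is a superpermutation for $n=3$.
The problem of finding the minimum length~$L(n)$ of such a word was raised by Ashlock and Tillotson~\cite{AT93}, who showed that $L(n)\leq n!+(n-1)!+\cdots+1!$ and conjectured equality.
Houston~\cite{Hou14} refuted this conjecture for all $n\geq 6$.
For $n\geq 4$ it is known that
\begin{equation}
\label{eq:known}
n-3\;\leq\; L(n)-n!-(n-1)!-(n-2)!\;\leq\;(n-3)!+n-3.
\end{equation}
The lower bound goes back to an anonymous internet post from~2011.
The upper bound is due to Egan~\cite{Ega18}, who adapted Williams' solution of the sigma-tau problem~\cite{Wil13}.
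Both are discussed in the survey by Engen and Vatter~\cite{EV21}.

Further progress has been announced informally online.
We report it from memory, and our proofs do not depend on it.
Hunter, in work begun in~2019 and completed with Raudvere, added a term of order~$(n-4)!$ to the lower bound, and the constant in this term has since been improved.
Pantone reduced the coefficient of~$(n-3)!$ in the upper bound to $43/80+o(1)$.
These bounds leave a factor of order~$n$ in the fourth term of~$L(n)$ undecided.

In this work we determine the fourth term, including its constant.
Our main result is the following upper bound.

\begin{theorem}
\label{thm:upper}
As $n\to\infty$, we have $L(n)\leq n!+(n-1)!+(n-2)!+(2+o(1))(n-4)!$.
\end{theorem}

It is matched by the following lower bound.

\begin{theorem}
\label{thm:lower}
For any $n\geq 4$, we have
\[
L(n)\geq n!+(n-1)!+(n-2)!+2\,\frac{(n-2)!-(n-2)}{n(n-1)}+n-3.
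\]
\end{theorem}

Together, the two theorems give
\[
L(n)=n!+(n-1)!+(n-2)!+(2+o(1))(n-4)!.
\]
Theorem~\ref{thm:upper} is purely asymptotic, and it yields no new records for small~$n$.
Theorem~\ref{thm:lower} refines the counting argument behind~\eqref{eq:known}.
In view of the announcements mentioned before we claim no priority for it, but we give a complete proof.

Our construction follows the strategy by which M\"utze and Namrata~\cite{MN24}, building on~\cite{MMN}, found Hamilton cycles in stable Kneser graphs.
They start from the cycle factor given by cyclic shifts, and they join its cycles by local connectors along a spanning tree whose edges decrease the lexicographic order.
We also start from cyclic shifts, and we join cycles in the same way.
However, our cycles are directed, so their 4-cycle connectors have to be replaced by longer ones, and every connector costs letters.
The main new ingredient is a family of cycles that are already so long that the total cost of the connectors is negligible.

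Three other ideas are borrowed.
The loops in Section~\ref{sec:loops} are the `2-loops' of the proof of~\eqref{eq:known}, and attaching them to an incomplete word is the approach of the constructions of Egan, Houston and Coanda; see~\cite{Ega18,EV21}.
Our tours obey the rule of the doubly adjacent Gray codes of Compton and Williamson~\cite{CW93}.
Enlarging a construction by inserting a new letter in all possible ways goes back to~\cite{AT93}, and as far as we recall, Pantone's construction also has a step of this kind.

\subsection{Outline of this paper}

Section~\ref{sec:upper} contains the proof of Theorem~\ref{thm:upper}, and Section~\ref{sec:lower} contains the proof of Theorem~\ref{thm:lower}.
Apart from Chernoff's inequality, the only external result that we need is Pippenger's theorem on matchings in hypergraphs, which is stated as Theorem~\ref{thm:pip}.

\section{Proof of Theorem~\ref{thm:upper}}
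\label{sec:upper}

The proof has three steps.
We first reduce the problem to covering necklaces by certain cycles, called tours, which should rarely move backward.
We then construct disjoint tours that cover most necklaces.
Lastly, we glue these tours together and take care of the remaining necklaces.

\subsection{From tours to superpermutations}

\subsubsection{Preliminaries}

An \emph{ordering} of a set~$A$ is a word that contains every letter of~$A$ exactly once.
The \emph{necklace}~$\neck{w}$ of an ordering~$w$ is the set of its cyclic shifts, and we view it as a cyclic arrangement of the letters.
There are $(k-1)!$ necklaces on $k$ letters.
A necklace~$E$ \emph{lies over} a necklace~$C$ if $C$ is obtained from~$E$ by deleting letters.
A \emph{swap} exchanges two cyclically adjacent letters of a necklace.
For a word~$w$ and a letter~$y$ not in~$w$, we write $w[y,i]$ for the word obtained by inserting~$y$ after the first $i$ letters of~$w$.

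The \emph{de Bruijn graph}~$\cD_n$ has as vertices all words of length~$n-1$ over~$[n]$.
Every word of length~$n$ is an arc from its prefix to its suffix of length~$n-1$.
Thus a superpermutation of length~$L$ is the same as a walk with $L-n+1$ arcs that uses all $n!$ permutations as arcs.
A vertex is \emph{proper} if it has no repeated letter.

\subsubsection{Necklace cycles and loops}
\label{sec:loops}

For a necklace~$E$ on~$[n]$, the $n$ permutations in~$E$ are the arcs of a cycle in~$\cD_n$, which we call a \emph{necklace cycle}.
The necklace cycles partition the proper vertices, as the proper vertex~$u$ with missing letter~$x$ lies on the cycle of~$\neck{ux}$.
We say that a walk \emph{visits}~$E$ if it contains a vertex of the cycle of~$E$.

For a letter~$x$ and a necklace~$C$ on $[n]\setminus\{x\}$, the $n-1$ orderings in~$C$ are the vertices of a cycle of length~$n-1$ in~$\cD_n$, which we call the \emph{loop of~$C$}.
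It visits exactly the necklaces on~$[n]$ that lie over~$C$.

\begin{lemma}
\label{lem:euler}
Consider closed walks in~$\cD_n$ of total length~$\lambda$, each of which visits a necklace.
Let $\kappa$ be the number of classes of the smallest equivalence relation on the necklaces on~$[n]$ in which necklaces visited by a common walk are equivalent.
Then $L(n)\leq n!+\lambda+(n-1)\kappa$.
\end{lemma}

\begin{proof}
Two necklaces that differ by a swap are visited by a common loop, and any two necklaces are connected by a sequence of swaps.
Hence we can merge all classes by adding at most $\kappa-1$ loops.
These loops, the given walks and all necklace cycles form a connected multigraph in which every vertex has equal in-degree and out-degree.
It has at most $n!+\lambda+(n-1)(\kappa-1)$ arcs, and an Euler tour spells out a superpermutation of the required length.
\end{proof}

\subsubsection{Tours}

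Let $A$ be a set of $k\geq 4$ letters.
A \emph{tour} on~$A$ is a cyclic sequence of distinct necklaces on~$A$, each obtained from the previous one by a swap, such that any two consecutive swaps have exactly one letter in common.
For a necklace~$C$ on a tour, the common letter~$y$ of the swaps that enter and leave~$C$ is the \emph{pivot} of~$C$.
Write $C=\neck{\cdots a\,y\,b\cdots}$.
If we enter~$C$ by swapping~$y$ with~$a$ and leave it by swapping~$y$ with~$b$, then $y$ is moving to the right, and we call~$C$ \emph{forward}.
Otherwise $y$ is moving to the left, and we call~$C$ \emph{backward}.

A \emph{packing}~$\cT$ on~$A$ is a set of pairwise disjoint tours on~$A$.
We write
\begin{align*}
\beta(\cT)&:=(\text{number of backward necklaces})/(k-1)!,\\
\gamma(\cT)&:=(\text{number of tours})/(k-1)!,\\
\mu(\cT)&:=(\text{number of necklaces not covered by any tour})/(k-1)!.
\end{align*}

\begin{lemma}
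\label{lem:lift}
For any packing~$\cT$ on~$A$ and any letter $h\notin A$, there is a packing~$\widehat{\cT}$ on $A\cup\{h\}$ with the following properties.
It covers exactly the necklaces that lie over a necklace~$C$ covered by~$\cT$, and these have the same pivot and direction as~$C$.
Each tour of~$\widehat{\cT}$ lies over a single tour~$T$ of~$\cT$, and it contains a necklace over every necklace of~$T$.
In particular, $\beta(\widehat{\cT})=\beta(\cT)$, $\mu(\widehat{\cT})=\mu(\cT)$ and $\gamma(\widehat{\cT})\leq\gamma(\cT)$.
\end{lemma}

\begin{proof}
Give every necklace~$\widehat{C}$ over a covered necklace~$C$ the pivot and the direction of~$C$.
Define the successor of~$\widehat{C}$ by swapping the pivot with its neighbor in this direction.
If that neighbor is~$h$, then the successor lies over~$C$ again, and otherwise it lies over the next necklace on the tour of~$C$.
In both cases, we recover~$\widehat{C}$ from its successor by swapping the pivot of the successor with its neighbor in the opposite direction.
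Therefore the successor map is a permutation, and its cycles are tours with the prescribed pivots and directions.

Each of these tours follows a tour of~$\cT$, and it stays over the same necklace for at most two consecutive steps.
As there are $k$ necklaces over each~$C$, at most $k$ tours lie over each tour of~$\cT$.
\end{proof}

We call~$\widehat{\cT}$ the \emph{lift} of~$\cT$.
The next lemma shows how the three parameters of a packing enter the length of a superpermutation.

\begin{lemma}
\label{lem:convert}
For any $n\geq 6$ and any packing on $n-2$ letters with parameters $\beta,\gamma,\mu$, we have
\[
L(n)\leq n!+(n-1)!+(n-2)!+(2\beta+n\mu+2n\gamma)(n-3)!.
\]
\end{lemma}

\begin{proof}
Let $k:=n-2$, let $\cT$ be the packing, and let $[n]\setminus\{x,h\}$ be its alphabet.
Suppose that $\cT$ has $n_b$ backward necklaces, $n_t$ tours and $n_u$ uncovered necklaces.

We first turn each tour of the lift~$\widehat{\cT}$ on $[n]\setminus\{x\}$ into a closed walk in~$\cD_n$.
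At a necklace~$\widehat{C}$ of the tour, we start from the ordering of~$\widehat{C}$ that ends with the two letters just swapped.
We follow the loop of~$\widehat{C}$ to the ordering $u_1u_2\cdots u_{n-1}$ that begins with the two letters to be swapped next.
From there, two arcs lead to $u_3\cdots u_{n-1}u_2u_1$, which is the starting vertex for the next necklace.
Let $\widehat{C}=\neck{\cdots a\,y\,b\cdots}$ have pivot~$y$.
\begin{itemize}[leftmargin=6mm]
\item If $\widehat{C}$ is forward, then we follow the loop from $b\cdots a\,y$ to $y\,b\cdots a$.
We use $n$ arcs in total, and we visit all necklaces over~$\widehat{C}$.
\item If $\widehat{C}$ is backward, then we follow the loop from $\cdots a\,y\,b$ to $a\,y\,b\cdots$.
We use $n-2$ arcs in total, and we visit all necklaces over~$\widehat{C}$ except the two in which $x$ is adjacent to~$y$.
\end{itemize}
To these walks we add the following loops.
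\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item For each backward necklace~$C$ of~$\cT$, we add the loops of the two necklaces obtained from~$C$ by inserting~$x$ next to the pivot.
\item For each tour of~$\cT$, we add the loop of one necklace obtained from a necklace of the tour by inserting~$x$ not next to the pivot.
\item For each uncovered necklace~$C$, we add the loops of all $k$ necklaces obtained from~$C$ by inserting~$h$, and the loop of one necklace obtained by inserting~$x$.
\end{enumerate}

Consider a tour~$T$ of~$\cT$.
By Lemma~\ref{lem:lift}, its loop in~(ii) shares a visited necklace with the walk of every tour of~$\widehat{\cT}$ over~$T$.
Every necklace on~$[n]$ over~$T$ is visited by one of these walks or by a loop in~(i).
Each loop in~(i) visits a necklace in which $h$ separates~$x$ from the pivot, and this necklace is also visited by one of the walks.
Thus all necklaces over~$T$ are equivalent in the sense of Lemma~\ref{lem:euler}.
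By~(iii), the same holds for all necklaces over an uncovered necklace.
It follows that $\kappa\leq n_t+n_u$.

Disregarding~(ii), a forward necklace of~$\cT$ accounts for $kn$ arcs, a backward necklace for $k(n-2)+2(n-1)=kn+2$ arcs, and an uncovered necklace for $(k+1)(n-1)=kn+1$ arcs.
Hence
\[
\lambda=kn(k-1)!+2n_b+n_u+(n-1)n_t.
\]
Since $kn(k-1)!=(n-1)!+(n-2)!$, the claim follows from Lemma~\ref{lem:euler}.
\end{proof}

It thus suffices to find packings on $k$ letters with $\beta\leq(1+o(1))/k$ and $\gamma,\mu=o(1/k^2)$.

\subsubsection{Bundles}
\label{sec:bundles}

From now on, every alphabet contains a fixed letter~$z$, and we write necklaces in the form~$\neck{zw}$.
A packing is \emph{$\ell$-local} if the first $\ell$ letters of~$w$ determine whether $\neck{zw}$ is covered.

Our tours come in families whose members differ only in the order of the last letters.
Let $F\subseteq A\setminus\{z\}$ be a set of $k-\ell-2$ letters.
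Let $\cQ$ be a set of pairs~$(q,y)$, where $y$ is a letter and $qy$ is an ordering of $A\setminus(F\cup\{z\})$, and let $\cL\subseteq\cQ$ be nonempty.
A \emph{bundle of depth~$\ell$} consists of pairwise disjoint tours~$T(\pi)$, one for each ordering~$\pi$ of~$F$, such that the necklaces of~$T(\pi)$ are exactly
\begin{equation}
\label{eq:bundle}
\neck{z\,q\,y\,\pi}\ \text{ for } (q,y)\in\cQ\setminus\cL,\qquad
\neck{z\,q\,\pi[y,i]}\ \text{ for } (q,y)\in\cL \text{ and } 0\leq i\leq|F|,
\end{equation}
and such that those of the second kind are forward with pivot~$y$.
In words, for every $(q,y)\in\cL$, the tour~$T(\pi)$ has a stretch in which $y$ runs through~$\pi$ from left to right.
All tours in a bundle have the same length.

The simplest tours arise by letting one letter run once around a necklace on the other letters.
They have no backward necklaces, but they have length only~$k-1$, and our connectors will cost twelve backward necklaces each.
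This is too much, so we first construct longer tours.

\subsection{Cycle factor construction}

Throughout this section we fix an integer $s\geq 1$, and we define
\[
N:=3^s,\qquad R:=(N-1)/2,\qquad K:=3R-1+3s.
\]
Asymptotic notation refers to $k\to\infty$.

\subsubsection{A tour with changing pivots}
\label{sec:template}

Let $\Sigma$ be a set of $K+1$ letters, consisting of $N$ \emph{runners}~$u_i$, $i\in\ZZ_N$, of $R-1$ \emph{separators}, and of $3s$ \emph{counter letters}.

For $r\in\ZZ_N$ and $0\leq j\leq R$ we define $y(r,j):=u_{r+2j+1}$.
We delete~$y(r,j)$ from the word $u_{r+1}u_{r+2}\cdots u_{r+N}$, we split the remaining word into $R$ consecutive pairs, and we put the $i$th separator between the $i$th and the $(i+1)$st pair.
The resulting word of length~$3R-1$ is denoted by~$Z(r,j)$.
For example, let $N=9$, and write~$i$ for~$u_i$ and a bar for each separator.
Then $Z(0,4),Z(0,3),\ldots,Z(0,0)$ are
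\[
12|34|56|78,\quad 12|34|56|89,\quad 12|34|67|89,\quad 12|45|67|89,\quad 23|45|67|89.
\]
We have $Z(r,0)=Z(r+1,R)$ and $y(r,0)=y(r+1,R)$.
The words~$Z(r,j)$ with $1\leq j\leq R$ are pairwise distinct, as the first letter determines~$r$ and the missing runner then determines~$j$.

Let $G(0)$ be an ordering of the counter letters, split into $s$ consecutive triples.
Rotating each triple independently gives $N$ words.
We list them as $G(r)$, $r\in\ZZ_N$, such that $G(r+1)$ is obtained from~$G(r)$ by changing one triple~$abc$ to~$bca$.
Such a listing is given by the modular ternary Gray code: if $0\leq r<N$ has the ternary digits $r_s\cdots r_1$ and $r_{s+1}:=0$, then the $i$th triple of~$G(r)$ is rotated $r_i-r_{i+1}$ times.
For $1\leq j\leq R$ we define the word
\[
W(r,j):=Z(r,j)\,G(r)
\]
of length~$K$, which is an ordering of $\Sigma\setminus\{y(r,j)\}$.

Now let $A\supseteq\Sigma\cup\{z\}$, and let $\pi$ be an ordering of the other letters of~$A$, of which there are at least two.
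We define a cyclic sequence~$T(\pi)$ of necklaces that consists of \emph{rounds}~$(r,j)$, for $r=0,1,\ldots,N-1$ and, for each~$r$, for $j=R,R-1,\ldots,1$.
Round~$(r,j)$ starts at $\neck{z\,y(r,j)\,W(r,j)\,\pi}$ and has three phases.
\begin{enumerate}[label=(\arabic*),leftmargin=9mm]
\item The letter~$y(r,j)$ moves to the right until it has passed the $j$th pair of~$Z(r,j)$.
This creates the subword $u_{r+2j-1}\,u_{r+2j}\,u_{r+2j+1}$.
\item The first two letters of this subword are swapped.
\item The letter $u_{r+2j-1}=y(r,j-1)$ moves to the right until it has passed~$z$.
\end{enumerate}
If $j=1$, then we modify phase~(3).
When the moving letter~$y$ reaches the triple~$abc$ in which $G(r)$ differs from~$G(r+1)$, we use the steps
\begin{equation}
\label{eq:detour}
yabc\to aybc\to abyc\to bayc\to byac\to byca\to bcya\to bcay.
\end{equation}
After phase~(2), the runners other than~$y(r,j-1)$ and the separators form the word~$Z(r,j-1)$.
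Consequently, each round ends where the next one starts.

\begin{lemma}
\label{lem:template}
The sequence~$T(\pi)$ is a tour with $N(R+2)$ backward necklaces.
It consists of \emph{near} necklaces $\neck{z\,P\,\pi}$, where $P$ ranges over a set of orderings of~$\Sigma$ that does not depend on~$\pi$, and of the \emph{far} necklaces
\[
\neck{z\,W(r,j)\,\pi[y(r,j),i]},\qquad r\in\ZZ_N,\quad 1\leq j\leq R,\quad 1\leq i\leq|\pi|.
\]
Every far necklace is forward with pivot~$y(r,j)$.
\end{lemma}

\begin{proof}
Any two consecutive swaps occur at adjacent positions, so they share exactly one letter.
Each round has one backward necklace at the end of phase~(1).
The swaps in~\eqref{eq:detour} occur at the positions $1,2,1,2,3,2,3$, which gives two more backward necklaces for each~$r$.
The description of the necklaces is immediate from the construction, and it remains to show that none of them is repeated.
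This is clear for far necklaces, which also differ from near ones in the $(K+1)$st letter after~$z$.

Consider the near necklaces in which all runners precede all counter letters.
For these we have
\[
P=Z(r,j)[y(r,j),i]\;G(r),\qquad r\in\ZZ_N,\quad 0\leq j\leq R,\quad 0\leq i\leq 3R-1,\quad i\neq 3j.
\]
Each triple $(r,j,i)$ occurs once, namely in round~$(r,j)$ if $i<3j$ and in round~$(r,j+1)$ if $i>3j$.
The word~$G(r)$ determines~$r$, and $i$ is determined by $r$, $j$ and~$P$.
Suppose that $(r,j,i)$ and $(r,j',i')$ give the same word~$P$, where $j'<j$.
If $j>j'+1$, then the runner~$u_{r+2j'+3}$ belongs to pair~$j'+1$ of~$Z(r,j')$ and to pair~$j'+2$ of~$Z(r,j)$.
This is impossible, as the number of separators to its left is determined by~$P$.
Thus $j=j'+1$.
The $j$th pair of~$Z(r,j)$ is $y(r,j')\,u_{r+2j}$, so in~$P$ the letter~$y(r,j')$ is preceded by exactly $j'$ separators and comes before~$u_{r+2j}$.
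As $u_{r+2j}$ is the first letter of the $j$th pair of~$Z(r,j')$, this forces $i'=3j'$, which is excluded.

In every other near necklace, $P$ begins with a word~$Z(r,j)$, $1\leq j\leq R$, followed by a counter letter.
For each~$(r,j)$, these necklaces come from a single passage of~$y(r,j)$ through the counter letters.
Such a passage repeats no word, whether or not it includes~\eqref{eq:detour}.
\end{proof}

The tour~$T(\pi)$ runs through~$\pi$ exactly $NR$ times, so it has about one backward necklace for every $k$ necklaces if $R$ is large.
Our next goal is to cover most necklaces by disjoint relabeled copies of such tours.

\subsubsection{Tiles}

For $i\in\ZZ_N$, let $X_i$ be the set of the $R$ words~$W(r,j)$ with $y(r,j)=u_i$.
A \emph{tile of type~$i$} on a $K$-element set~$S$ is a bijection $\psi\colon\Sigma\setminus\{u_i\}\to S$.
We say that it \emph{covers} the $R$ orderings of~$S$ in~$\psi(X_i)$.
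The next lemma is the reason for introducing the counter letters.

\begin{lemma}
\label{lem:tiles}
For any $K$-element set~$S$, there is a random set~$\cP_S$ of tiles on~$S$ that contains each tile on~$S$ with probability~$2/N^2$, and whose tiles always cover $(1-1/N)K!$ orderings of~$S$, each of them once.
\end{lemma}

\begin{proof}
The set~$X_i$ has exactly one word ending with~$G(r)$ for each~$r$ in
\[
I_i:=\{i-2j-1\mid 1\leq j\leq R\}\subseteq\ZZ_N.
\]
The sets~$I_i$ and~$I_{i+1}$ are disjoint, and together they contain $2R=N-1$ residues.

Put two orderings of~$S$ in the same class if their last $3s$ letters differ only by rotations of the $s$ triples.
There are $K!/(N(3R-1)!)$ classes.
In each class, fix one of the $N$ possible suffixes of length~$3s$, and call it~$g$.
There are $(3R-1)!$ tiles~$\psi$ of type~$i$ with $\psi(G(0))=g$.
The words~$\psi(G(r))$ do not depend on the choice of such a~$\psi$, and they are the $N$ possible suffixes.
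As $\psi$ is arbitrary on the other letters, these tiles cover each member of the class with suffix~$\psi(G(r))$, $r\in I_i$, exactly once.

Taking these tiles for both types~$i$ and~$i+1$ and for all classes, we cover a $(1-1/N)$-fraction of the orderings, each once, with $K!/N$ tiles of either type.
Now choose~$i$ uniformly at random, and compose all tiles with one uniformly random permutation of~$S$.
A given type is used with probability~$2/N$, and if so, each of its $K!$ tiles is used with probability~$1/N$.
\end{proof}

\subsubsection{Packing the tours}

We use the following theorem of Pippenger, which extends a result of Frankl and R\"odl~\cite{FR85}; see~\cite{PS89} and~\cite[Sec.~4.7]{AS16}.

\begin{theorem}
\label{thm:pip}
For any integer $N\geq 2$ and any $\varepsilon>0$, there is a $\delta>0$ such that the following holds for all $D>0$.
If every vertex of an $N$-uniform hypergraph has degree between $(1-\delta)D$ and $(1+\delta)D$, and any two vertices lie in at most $\delta D$ common edges, then there is a matching that covers all but at most an $\varepsilon$-fraction of the vertices.
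\end{theorem}

\begin{lemma}
\label{lem:pack}
For all large~$k$, there is a packing~$\cT$ on $k$ letters that is a disjoint union of bundles of depth~$K+1$ and satisfies
\[
\mu(\cT)\leq\frac1N+o(1),\qquad \gamma(\cT)\leq\frac{1+o(1)}{NRk},\qquad \beta(\cT)=N(R+2)\,\gamma(\cT).
\]
\end{lemma}

\begin{proof}
Let $A$ be the alphabet.
For every $K$-element set $S\subseteq A\setminus\{z\}$, choose~$\cP_S$ as in Lemma~\ref{lem:tiles}.
For every $(K+1)$-element set $B\subseteq A\setminus\{z\}$, choose a uniformly random bijection $\varphi_B\colon\Sigma\to B$.
All these choices are independent.
Restricting~$\varphi_B$ to the sets $\Sigma\setminus\{u_i\}$, $i\in\ZZ_N$, gives $N$ tiles on $N$ different subsets of~$B$.
We define an $N$-uniform hypergraph whose vertices are the tiles in all the sets~$\cP_S$.
The $N$ tiles obtained from~$B$ form an edge whenever all of them are vertices.

Two tiles in an edge determine~$B$ as the union of their images, so any two vertices lie in at most one edge.
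Now condition on~$\cP_S$, and let $\psi\in\cP_S$.
For each letter $d\notin S\cup\{z\}$, the set $B=S\cup\{d\}$ yields an edge that contains~$\psi$ with probability
\[
p:=\frac{1}{(K+1)!}\Big(\frac{2}{N^2}\Big)^{N-1}.
\]
This event depends only on~$\varphi_B$ and on the sets~$\cP_{S'}$ with $d\in S'\subseteq B$, so the events for different~$d$ are independent.
Hence the degree of~$\psi$ is binomially distributed with mean $D:=p(k-1-K)$.
By Chernoff's inequality and a union bound over $O(k^K)$ tiles, there is an outcome in which all degrees are $(1+o(1))D$.

Theorem~\ref{thm:pip} now gives a matching that covers all but an $o(1)$-fraction of the vertices.
Let $\cM$ be the corresponding family of sets~$B$.
The words $\varphi_B(W(r,j))$ for $B\in\cM$, $r\in\ZZ_N$ and $1\leq j\leq R$ are pairwise distinct, and their number is
\begin{equation}
\label{eq:M}
NR\,|\cM|=\Big(1-\frac1N-o(1)\Big)\frac{(k-1)!}{(k-1-K)!}.
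\end{equation}

For $B\in\cM$, call a letter $d\notin B\cup\{z\}$ \emph{bad for~$B$} if $(B\setminus\{\varphi_B(u_i)\})\cup\{d\}\in\cM$ for some~$i$.
A bad pair~$(B,d)$ can be specified by a set $B'\in\cM$, a letter $d\in B'$, and a tile on $B'\setminus\{d\}$ that is used by the matching.
At most $K!$ tiles on any set are used, so there are at most $(K+1)!\,|\cM|$ bad pairs.

For $B\in\cM$ and an ordering~$\pi$ of $A\setminus(B\cup\{z\})$, let $T_B(\pi)$ be the tour from Lemma~\ref{lem:template} with~$\Sigma$ relabeled by~$\varphi_B$.
Let $\cT$ consist of all tours~$T_B(\pi)$ for which the first letter of~$\pi$ is not bad for~$B$.

We claim that these tours are disjoint.
Let $\neck{zw}$ be a necklace of~$T_B(\pi)\in\cT$.
If it is near, then the first $K+1$ letters of~$w$ form the set~$B\in\cM$.
If it is far, then they form a set not in~$\cM$, because the first letter of~$\pi$ is not bad.
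Thus $w$ determines which case occurs.
In the first case $w$ clearly determines~$B$.
In the second case it does so as well, since it begins with one of the distinct words~$\varphi_B(W(r,j))$.
Deleting the letters of~$B$ from~$w$ then gives~$\pi$, which proves the claim.

By Lemma~\ref{lem:template}, the tours with the same set~$B$ and the same first letter~$d$ of~$\pi$ form a bundle of depth~$K+1$.
Its set~$\cL$ consists of the pairs $\big(\varphi_B(W(r,j))\,d,\ \varphi_B(y(r,j))\big)$, and $\cQ\setminus\cL$ consists of the pairs $(\varphi_B(P),d)$ coming from near necklaces.

Finally, $\cT$ has $(1-o(1))|\cM|(k-K-2)!$ tours, and each has $NR(k-K-2)$ far necklaces.
Together with~\eqref{eq:M}, this gives the bound for~$\mu(\cT)$.
The bound for~$\gamma(\cT)$ follows from the disjointness of the tours, and the value of~$\beta(\cT)$ follows from Lemma~\ref{lem:template}.
\end{proof}

\subsection{Gluing the cycles together}

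We now join the tours within each bundle.
We assume that the letters are integers, that $k$ is large, and that the bundle has depth $\ell\leq k/2$.
We put $t:=\lceil k^{2/3}\rceil$.

\subsubsection{Connectors}

Consider a bundle as in~\eqref{eq:bundle}, and fix one pair $(q,y)\in\cL$.
We split the first $5t$ letters of an ordering~$\pi$ of~$F$ into $t$ consecutive \emph{blocks} of length~5.
A block is \emph{good} if its letters are in the same relative order as~$12345$ or~$21354$.
We write $\Gamma(\pi)\subseteq[t]$ for the set of indices of the good blocks.
If the $j$th block~$abcde$ of~$\pi$ is good, then we write~$\pi^j$ for the ordering in which it is replaced by~$baced$.
Note that these are the only two good blocks on these five letters, and that $\Gamma(\pi^j)=\Gamma(\pi)$.

The tour~$T(\pi)$ contains a path of six necklaces along which $y$ passes the $j$th block.
Showing only~$y$ and this block, it leads from $yabcde$ to $abcdey$.
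The corresponding path of~$T(\pi^j)$ leads from $ybaced$ to $bacedy$.
The \emph{connector} between~$\pi$ and~$\pi^j$ replaces these two paths by the path
\begin{equation}
\label{eq:conn}
\begin{aligned}
&yabcde\to aybcde\to abycde\\
&\quad\to baycde\to byacde\to bycade\to bycdae\to bydcae\to bdycae\\
&\quad\to bdcyae\to bdcaye\to bdacye\to badcye\to bacdye\to bacyde\\
&\quad\to bacyed\to baceyd\to bacedy
\end{aligned}
\end{equation}
and by its image under exchanging~$a$ with~$b$ and~$d$ with~$e$, which leads from $ybaced$ to $abcdey$.
The twelve necklaces in the second and third line of~\eqref{eq:conn}, and their twelve images, are the \emph{inner} necklaces of the connector.

\begin{lemma}
\label{lem:conn}
The two new paths of a connector are disjoint, and they consist of the necklaces of the two old paths and the inner necklaces.
Any two consecutive swaps on them share exactly one letter, also at their ends, and they have twelve backward necklaces in total.
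Every inner necklace belongs to a tour~$T(\pi')$ with $\Gamma(\pi')=\Gamma(\pi)\setminus\{j\}$, and different connectors have no inner necklace in common.
\end{lemma}

\begin{proof}
The words in~\eqref{eq:conn} are distinct.
The first three, the last three and their images are exactly the twelve words on the old paths.
Each of the other words in~\eqref{eq:conn} begins with~$b$ and ends with~$e$, and each of their images begins with~$a$ and ends with~$d$.
This proves the first claim.

The swaps in~\eqref{eq:conn} occur at the positions
\[
1,2,1,2,3,4,3,2,3,4,3,2,3,4,5,4,5.
\]
Consecutive entries differ by~1, and there are six descents.
The first and last swap move~$y$ to the right, as on the old paths.
This proves the second claim.

Deleting~$y$ from an inner necklace gives $\neck{zq\pi'}$, where $\pi'$ differs from~$\pi$ only in the $j$th block.
By its first and last letter, this block is neither $abcde$ nor $baced$, so it is not good.
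By~\eqref{eq:bundle}, the inner necklace belongs to~$T(\pi')$.
Moreover, $y$ lies strictly inside the $j$th block, so the necklace determines~$j$ and hence the pair~$\{\pi,\pi^j\}$.
\end{proof}

\subsubsection{Auxiliary graph}

To make room for the inner necklaces, we discard a small fraction of the tours.

\begin{lemma}
\label{lem:glue}
Let $k$ be large, and let $\cT$ be a packing on $k$ letters that is a disjoint union of bundles of depth $\ell\leq k/2$.
Then there is an $(\ell+5t+1)$-local packing~$\cT'$ with
\[
\beta(\cT')\leq\beta(\cT)+12\gamma(\cT)\qquad\text{and}\qquad\gamma(\cT')\leq k^{-3}.
\]
It covers only necklaces covered by~$\cT$, and it covers all but at most a $2k^{-1/2}$-fraction of them.
\end{lemma}

\begin{proof}
We treat each bundle separately.
For a family~$\cK$ of subsets of~$[t]$, call an index $j\in\Gamma(\pi)$ \emph{active} for~$\pi$ if $\Gamma(\pi)\setminus\{j\}\in\cK$.
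We \emph{keep} the tour~$T(\pi)$ if $\Gamma(\pi)\notin\cK$ and at least $3\log_2k$ indices are active for~$\pi$, and we discard it otherwise.

Let $\cK$ contain each subset of~$[t]$ independently with probability $\delta:=k^{-1/2}$, and let $\pi$ be uniformly random.
The blocks of~$\pi$ are good independently with probability~$1/60$.
Hence the number of active indices is binomially distributed with mean $t\delta/60\geq k^{1/6}/60$.
By Chernoff's inequality, it is less than $3\log_2k$ with probability at most~$\delta$.
Therefore we can fix~$\cK$ such that at most a $2\delta$-fraction of the tours is discarded.

We define an auxiliary graph whose nodes are the kept tours, with an edge between~$T(\pi)$ and~$T(\pi^j)$ for every index~$j$ that is active for~$\pi$.
This is well defined, since being kept and being active depend only on~$\Gamma(\pi)=\Gamma(\pi^j)$.
Every component of this graph is a hypercube with at least $k^3$ nodes.
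For each node that has an active block of type~$21354$, we select the edge that belongs to its leftmost such block.
This edge leads to a lexicographically smaller ordering, and exactly one node of each component selects no edge.
Thus the selected edges form a spanning tree in each component.

We apply the connectors of the selected edges one after the other.
The paths that they replace share at most their end necklaces.
By Lemma~\ref{lem:conn}, their inner necklaces are distinct and belong to discarded tours.
As the edges form a forest, each connector is applied to two different tours and joins them to a single one.
This divides the number of kept tours by at least~$k^3$, and it adds at most twelve backward necklaces per kept tour.
No necklace of a kept tour is lost.
As all tours in a bundle have the same length, the claim about the covered necklaces follows.

It remains to check locality.
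For a necklace~$\neck{zw}$, the first $\ell+1$ letters of~$w$ determine by~\eqref{eq:bundle} whether it belongs to some tour~$T(\pi)$ of a given bundle.
If it does, then the first $\ell+5t+1$ letters determine all blocks of~$\pi$, and also the position of~$y$ if $y$ lies inside a block.
These data determine whether $T(\pi)$ is kept, and whether $\neck{zw}$ is an inner necklace of a selected connector.
\end{proof}

\subsubsection{Covering the remaining necklaces}

So far, a constant fraction of the necklaces may be uncovered.
We reduce it by adding letters to the alphabet.

\begin{lemma}
\label{lem:refill}
Let $k$ be large, and let $\cT$ be an $\ell$-local packing on $k-1$ letters, where $\ell\leq k/2$.
Then there is an $(\ell+5t+1)$-local packing~$\cT'$ on $k$ letters with
\[
\beta(\cT')\leq\beta(\cT)+\frac{12\mu(\cT)}{k-1},\qquad
\gamma(\cT')\leq\gamma(\cT)+k^{-3},\qquad
\mu(\cT')\leq 2k^{-1/2}\mu(\cT).
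\]
\end{lemma}

\begin{proof}
Let $h$ be the new letter.
The lift~$\widehat{\cT}$ from Lemma~\ref{lem:lift} is $(\ell+1)$-local.
For each necklace~$C$ not covered by~$\cT$, the $k-1$ necklaces over~$C$ form a tour in which $h$ runs once around~$C$ to the right.
These tours form a packing with $\beta=0$ and $\gamma=\mu(\cT)/(k-1)$, which covers exactly the necklaces missed by~$\widehat{\cT}$.

Write $C=\neck{zq\pi}$ with $|q|=\ell$.
As $\cT$ is $\ell$-local, the necklace~$C$ is uncovered for every order of the letters in~$\pi$.
Hence the new tours with the same word~$q$ form a bundle of depth~$\ell$ with $\cL=\{(q,h)\}$.
We apply Lemma~\ref{lem:glue} to these bundles, and we let $\cT'$ be the union of the result with~$\widehat{\cT}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Fix~$s$, and let $n\to\infty$.
Applying Lemma~\ref{lem:glue} to the packing from Lemma~\ref{lem:pack} with $k=n-7$, we obtain an $O(n^{2/3})$-local packing with
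\[
\beta\leq\frac{N(R+2)+12}{NR}\cdot\frac{1+o(1)}{n},\qquad \gamma=O(n^{-3}),\qquad \mu\leq\frac1N+o(1).
\]
We now apply Lemma~\ref{lem:refill} five times, which is possible as all packings remain $O(n^{2/3})$-local.
The first application increases~$\beta$ by at most $(12/N+o(1))/n$, and the other four increase it by~$O(n^{-3/2})$.
The result is a packing on $n-2$ letters with $\gamma=O(n^{-3})$, $\mu=O(n^{-5/2})$ and
\[
n\beta\leq 1+\frac2R+\frac{12}{NR}+\frac{12}{N}+o(1)\leq 1+\frac{12}{R}+o(1).
\]
Lemma~\ref{lem:convert} therefore gives
\[
L(n)\leq n!+(n-1)!+(n-2)!+\Big(2+\frac{24}{R}+o(1)\Big)(n-4)!.
\]
Since $R=(3^s-1)/2$ can be arbitrarily large, the theorem follows.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}
\label{sec:lower}

Let $m:=n-1$, and consider a superpermutation of length~$L$ as a walk in~$\cD_n$.
We delete one copy of each of the $n!$ permutations from its arcs, i.e., we delete all necklace cycles.
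In the remaining multigraph, the component of the starting vertex is traversed by a trail~$Y_0$, possibly without arcs.
The other nontrivial components are traversed by closed trails $Y_1,Y_2,\ldots$.
Counted with multiplicity, these trails have $L-n+2-n!$ vertices in total.

The trails are vertex-disjoint, the necklace cycles are vertex-disjoint, and their union is connected.
Thus every necklace is visited by a trail, and we can number the closed trails such that each visits a necklace that is also visited by an earlier trail.
For each of the $m!$ necklaces on~$[n]$, we \emph{mark} one occurrence of a vertex of its cycle, on the first trail that visits it.
Then every closed trail has an unmarked occurrence of a proper vertex.

A \emph{segment} is a maximal sequence of consecutive marked occurrences on a trail, and a \emph{gap} is the sequence of unmarked occurrences between two consecutive segments.
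On closed trails, both notions are understood cyclically.
A gap is \emph{short} if it has one vertex, and \emph{long} otherwise.
Consecutive vertices of a segment are proper and lie on different necklace cycles, so the second one is the cyclic left shift of the first.
Hence a segment is part of a loop and has $m-i$ vertices for some $i\geq 0$.
We call~$i$ its \emph{defect}, and we call the segment \emph{full} if $i=0$.

Let $\Delta$ be the sum of all defects, and let $g$ be the number of long gaps.
There are $(m!+\Delta)/m$ segments, and all but at most one of them are followed by a gap.
Counting vertices gives $L-n+2-n!\geq m!+(m!+\Delta)/m-1+g$, or equivalently,
\begin{equation}
\label{eq:count}
L\geq n!+(n-1)!+(n-2)!+n-3+\Delta/m+g.
\end{equation}

\begin{lemma}
\label{lem:segments}
The segments have the following properties.
\begin{enumerate}[label=(\roman*),leftmargin=9mm]
\item Suppose that a full segment with first vertex $u_1u_2\cdots u_m$ is followed by a short gap and a full segment.
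Then the latter has the first vertex $u_2\cdots u_{m-1}u_1u_m$, and the vertex in the gap is not proper.
\item A segment of defect~1 cannot be joined to full segments by short gaps on both sides.
\end{enumerate}
\end{lemma}

\begin{proof}
We say that a segment \emph{begins} with the first $m-2$ letters of its first vertex, and that it \emph{ends} with the last $m-2$ letters of its last vertex.
If two segments are joined by a short gap, then the first one ends with the word~$v$ with which the second one begins.
Consider the six necklaces~$\neck{v\sigma}$, where $\sigma$ is an ordering of the three letters not in~$v$.

A full segment with first vertex~$vab$ or with last vertex~$abv$ is the entire loop of~$\neck{vab}$.
Among the six necklaces, it therefore marks the three in which $a$ precedes~$b$ in~$\sigma$.
A full segment with first vertex $u_1\cdots u_m$ has the last vertex $u_mu_1\cdots u_{m-1}$.
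In particular, it does not begin and end with the same word.

In~(i) we have $v=u_2\cdots u_{m-1}$, and the first segment marks the necklaces in which $u_m$ precedes~$u_1$.
The second segment is a different one, so it must mark the other three.
Thus its first vertex is~$vu_1u_m$, and the vertex in the gap is~$u_1vu_1$.

For~(ii), note that a segment of defect~1 with first vertex~$vab$ has the last vertex~$abv$.
Thus it both begins and ends with~$v$, and it marks two of the six necklaces.
A full segment ending with~$v$ and a full segment beginning with~$v$ would mark three more each, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
A \emph{run} is a maximal sequence of full segments that are joined by short gaps.
By Lemma~\ref{lem:segments}~(i), a run has at most $m-1$ segments, since their first vertices are distinct and differ by cyclic shifts of the first $m-1$ letters.
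Furthermore, no closed trail consists only of full segments and short gaps, because it would have no unmarked proper vertex.

Consider any run other than the last one on~$Y_0$, and the part of its trail between this run and the next run.
On a closed trail, the next run may be the same one.
This part is not a single short gap.
By Lemma~\ref{lem:segments}~(ii), it therefore contains a long gap, or segments whose defects sum to at least~2.
These parts are disjoint, so there are at most $1+g+\Delta/2$ runs.

There are at least $(m-1)!$ segments, and at most~$\Delta$ of them are not full.
Consequently,
\[
(m-1)!\leq(m-1)\Big(1+g+\frac{\Delta}{2}\Big)+\Delta\leq m-1+\frac{m(m+1)}{2}\Big(\frac{\Delta}{m}+g\Big).
\]
Solving for $\Delta/m+g$ and substituting into~\eqref{eq:count} proves the theorem.
\end{proof}

\end{document}
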